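# Joint convergence of patterned random matrices: a proof by reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Hazra and Saha proved that the joint moments of independent patterned random matrices converge, in mean and almost surely, whenever the marginal word limits exist. The hard step is a count of quadruples of circuits, which existing proofs obtain by case analysis. We replace that analysis by one observation. If each circuit is cut at a shared edge and the pieces are written in a row, then every remaining edge repeats an earlier value when the row is read forwards or when it is read backwards. This gives a short, self-contained proof of the full theorem and of the half independence of reverse circulant limits.

## 1. The theorems

Write $[n]=\{1,\dots,n\}$. For each $n$, let $L=L_n:[n]^2\to\mathbb Z^d$ be a symmetric *link function*. We assume *Property B*: there is a constant $\Delta$ such that

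$$\#\{v\in[n]:L(u,v)=t\}\le\Delta\qquad\text{for all }n,u,t. \tag{B}$$

Let $c$ range over a finite set of *colours*. For each $n$, let the $x_{c,t}$ be independent real random variables with mean $0$ and variance $1$. Assume that each absolute moment is bounded uniformly in $n,c,t$. The patterned matrices are

$$X_c=\big(x_{c,L(u,v)}\big)_{u,v\in[n]}.$$

All variables live on one probability space. No relation between different values of $n$ is assumed.

Fix a monomial $q=X_{c_1}\cdots X_{c_k}$ with $k\ge1$. A *circuit* is a sequence $\pi=(v_1,\dots,v_k)\in[n]^k$, with the convention $v_{k+1}=v_1$. Its $i$th *edge* is $(v_i,v_{i+1})$, and the *value* of this edge is $t_i=L(v_i,v_{i+1})$. The $k$th edge is the *closing edge*. Edges are distinguished by position, even when vertices repeat. Then

$$T_n:=\frac{\operatorname{Tr}(X_{c_1}\cdots X_{c_k})}{n^{1+k/2}}=\frac1{n^{1+k/2}}\sum_\pi x_\pi,\qquad x_\pi:=\prod_{i=1}^k x_{c_i,t_i}. \tag{1}$$

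A *pairing* (or pair-matched word) is a partition $w$ of $[k]$ into pairs. There are none if $k$ is odd. Let $\mathcal P_q$ be the set of pairings with $c_i=c_j$ for every pair $\{i,j\}$. Define

$$
\begin{aligned}
\Pi(w)&=\{\pi:\ \text{for all } i\ne j,\ \ t_i=t_j\iff\{i,j\}\in w\},\\
\Pi_q(w)&=\{\pi:\ \text{for all } i\ne j,\ \ (c_i,t_i)=(c_j,t_j)\iff\{i,j\}\in w\}.
\end{aligned}
$$

The main result of [BHS] is the following.

**Theorem 1** ([BHS, Proposition 1]). *Suppose that $p(w)=\lim_n n^{-1-k/2}|\Pi(w)|$ exists for every pairing $w$ of $[k]$.*

*(a) For each $w\in\mathcal P_q$ we have $n^{-1-k/2}|\Pi_q(w)|\to p(w)$. Moreover,*

$$\mathbb ET_n\to\alpha(q):=\sum_{w\in\mathcal P_q}p(w).$$

*If $k$ is odd or some colour occurs an odd number of times, then $\alpha(q)=0$. Otherwise*

$$0\le\alpha(q)\le\frac{k!\,\Delta^{k/2}}{(k/2)!\,2^{k/2}}.$$

*(b) $\mathbb E|T_n-\mathbb ET_n|^4=O(n^{-2})$, and $T_n\to\alpha(q)$ almost surely.*

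Its principal application concerns half independence, a notion from [BCS]. For a monomial, let $o_c$ and $e_c$ be the numbers of odd and even positions that have colour $c$. Elements $a_c$ of a noncommutative probability space $(\mathcal A,\varphi)$ are *half independent* if:

- $a_ia_ja_l=a_la_ja_i$ for all $i,j,l$;
- the squares $a_c^2$ are independent;
- $\varphi$ vanishes on every monomial with $o_c\ne e_c$ for some $c$.

**Theorem 2** ([BHS, Theorem 1]). *Let $L(u,v)=u+v \bmod n$, so that the $X_c$ are reverse circulant. Let the $\eta_c$ be independent standard complex Gaussians, and put*

$$a_c=\begin{pmatrix}0&\eta_c\\ \bar\eta_c&0\end{pmatrix},\qquad\varphi=\tfrac12\,\mathbb E\operatorname{Tr}.$$

*Then for every monomial, $T_n\to\varphi(a_{c_1}\cdots a_{c_k})$ in mean and almost surely. The $a_c$ are half independent.*

## 2. Previous proofs and what is new

A tuple of circuits is *matched* if every value that occurs in it occurs on at least two edges. It is *cross matched* if each of its circuits shares a value with another of its circuits. The substance of Theorem 1(b) is the estimate

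$$\#\{\text{matched, cross matched quadruples of circuits}\}=O(n^{2k+2}). \tag{2}$$

The routine count gives only $O(n^{2k+4})$, which yields no decay at all.

**Previous proofs.**

- Bryc, Dembo and Jiang [BDJ, Section 4] proved (2) for Toeplitz and Hankel matrices. They classify quadruples by the number $u$ of distinct values. The routine count settles $u\le2k-2$. Further arguments then save one factor of $n$ when $u=2k-1$, and two when $u=2k$. Hammond and Miller [HM] treated Toeplitz matrices independently, also by cases.
- Bose and Sen [BS] introduced Property B and the general framework. The proof in [BHS] cites [BS] for its single-circuit estimates. For (2), it states that the arguments of [BDJ] extend.
- Basu, Bose, Ganguly and Hazra [BBGH] give that extension, allowing several link functions, again by cases on $u$. See also [B, Lemma 1.4.3]. This is the simplest earlier route to the full Theorem 1 that I know.
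- Kiran Kumar, Maurya and Saha [KMS] count tuples of arbitrarily many circuits under Property B, using a longer analysis of sentences, clusters and associated graphs. Their estimates are finer and give central limit theorems.
- Maurya [M] gave shorter proofs for reverse and symmetric circulants, including the convergence in mean in Theorem 2. They use trace formulas special to those patterns. The fourth-moment estimate there splits into cases according to parity and connectivity.

**What is new.** The contribution is the proof of Lemma 4 below, which gives (2) by a single pigeonhole step. It does not classify tuples by their number of values, by multiplicities, or by which circuits meet. It is the same for any number of circuits, so it bounds all even central moments at no extra cost.

The trace expansion and the left-to-right choice of vertices are standard [BDJ, BS]. Using the closedness of a circuit to gain at a shared edge goes back to [BDJ]. The new step is to cut all the circuits at once and compare the resulting sequence with its reversal. The theorems themselves are not claimed as new, and no result from the papers above is used in the proofs.

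## 3. Counting

Implied constants never depend on $n$.

In a sequence $V=(V_1,\dots,V_m)\in[n]^m$, call the step $(V_i,V_{i+1})$, where $1\le i<m$, *old* if

$$L(V_i,V_{i+1})=L(V_a,V_b)\quad\text{for some }a,b\le i.$$

**Lemma 3.** *For fixed $m$ and real $s\ge0$, there are $O(n^{m-s})$ sequences in $[n]^m$ with at least $s$ old steps.*

*Proof.* Specify which steps are old, in at most $2^m$ ways. Then choose $V_1,\dots,V_m$ in order. At an old step, the vertices already chosen leave at most $m^2$ possibilities for $L(V_i,V_{i+1})$. By (B), they leave at most $m^2\Delta$ possibilities for $V_{i+1}$. There are at most $m-s$ other vertices, each with at most $n$ possibilities. ∎

**Lemma 4.** *For fixed $r$, there are $O(n^{r(k+1)/2})$ matched, cross matched $r$-tuples of circuits of length $k$.*

*Proof.* Rotate each circuit so that the value of its closing edge also occurs in another circuit. Concatenate the $r$ rotated vertex lists into one sequence $V\in[n]^{rk}$. Each $V$ arises from at most $k^r$ tuples.

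Each of the $r(k-1)$ non-closing edges is a step $e=(V_i,V_{i+1})$ of $V$. Since the tuple is matched, some other edge $f$ has the same value as $e$. We may choose $f$ not to be the closing edge of the circuit of $e$, because the value of that edge also occurs in another circuit. Then $f$ does not straddle $e$: its two ends are both at positions $\le i$, or both at positions $\ge i+1$. As $L$ is symmetric, $e$ is therefore old in $V$ or in the reversal of $V$.

Hence $V$ or its reversal has at least $r(k-1)/2$ old steps. By Lemma 3, the number of such $V$ is

$$O\big(n^{rk-r(k-1)/2}\big)=O\big(n^{r(k+1)/2}\big).\qquad∎$$

Taking $r=4$ gives (2).

## 4. Proof of Theorem 1

By Hölder's inequality, each moment of $x_\pi$ is bounded uniformly in $n$ and $\pi$.

**(a)** Call a circuit *degenerate* if it has at most $(k-1)/2$ distinct values. Steps that are not old have distinct values. So at least half of the $k-1$ steps of a degenerate circuit $(v_1,\dots,v_k)$ are old, and by Lemma 3 there are $O(n^{(k+1)/2})$ degenerate circuits.

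If some value occurs exactly once in $\pi$, then $\mathbb Ex_\pi=0$. Every other circuit is either degenerate or belongs to exactly one $\Pi(w)$. For $\pi\in\Pi(w)$, independence gives $\mathbb Ex_\pi=1$ if $w\in\mathcal P_q$, and $\mathbb Ex_\pi=0$ otherwise. So (1) gives

$$\mathbb ET_n=\sum_{w\in\mathcal P_q}\frac{|\Pi(w)|}{n^{1+k/2}}+O(n^{-1/2})\longrightarrow\alpha(q).$$

Let $\Pi^*(w)$ be the set of circuits with $t_i=t_j$ for all $\{i,j\}\in w$. Every circuit in $\Pi^*(w)\setminus\Pi(w)$ is degenerate, so

$$|\Pi^*(w)|=|\Pi(w)|+O\big(n^{(k+1)/2}\big). \tag{3}$$

For $w\in\mathcal P_q$ we have $\Pi(w)\subseteq\Pi_q(w)\subseteq\Pi^*(w)$. Hence $n^{-1-k/2}|\Pi_q(w)|\to p(w)$.

If $k$ is odd or some colour occurs an odd number of times, then $\mathcal P_q$ is empty and $\alpha(q)=0$. For the upper bound, choose the vertices of a circuit in $\Pi(w)$ in order. There are $n$ choices for $v_1$. The earlier edge of each pair allows at most $n$ choices of its endpoint, and the later edge allows at most $\Delta$. Thus $p(w)\le\Delta^{k/2}$. The bound follows because there are $k!/((k/2)!\,2^{k/2})$ pairings.

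**(b)** For even $r\ge2$, (1) gives

$$\mathbb E|T_n-\mathbb ET_n|^r=n^{-r(k+2)/2}\sum_{\pi_1,\dots,\pi_r}\mathbb E\prod_{l=1}^r\big(x_{\pi_l}-\mathbb Ex_{\pi_l}\big).$$

If some circuit shares no value with the others, its factor is centred and independent of the rest, so the summand vanishes. If some value occurs on just one edge, say in $\pi_l$, then $\mathbb Ex_{\pi_l}=0$. The product is then the centred variable on that edge times a quantity independent of it, so again the summand vanishes.

Only matched, cross matched tuples remain, and their summands are uniformly bounded. Lemma 4 therefore gives

$$\mathbb E|T_n-\mathbb ET_n|^r=O(n^{-r/2}). \tag{4}$$

The case $r=4$ is the stated estimate. It shows that $\sum_n|T_n-\mathbb ET_n|^4$ has finite mean, so $T_n-\mathbb ET_n\to0$ almost surely. With (a), this gives $T_n\to\alpha(q)$ almost surely. ∎

**Remark.** Neither (3) nor (4) uses the existence of the limits $p(w)$. The exponent in (4) cannot be improved in general: for the Toeplitz link $L(u,v)=|u-v|$ and $k=1$, we have $T_n=n^{-1/2}x_{c_1,0}$.

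## 5. Proof of Theorem 2

Here (B) holds with $\Delta=1$. If $k$ is odd, then $\alpha(q)=0$. Also $a_{c_1}\cdots a_{c_k}$ has zero diagonal, so the two moments agree.

Let $k$ be even. We compute $p(w)$ from the usual alternating-sum description of circuits, which also underlies the trace formula in [M]. In $\mathbb Z/n\mathbb Z$ we have $v_{i+1}=t_i-v_i$, and so $v_{k+1}=v_1+\sum_i(-1)^it_i$. Circuits therefore correspond bijectively to tuples $(v_1,t_1,\dots,t_k)$ of residues with

$$\sum_{i=1}^k(-1)^it_i=0. \tag{5}$$

On $\Pi^*(w)$ there is one unknown value for each pair of $w$. If every pair joins an odd position to an even one, then (5) holds identically and $|\Pi^*(w)|=n^{1+k/2}$. Otherwise some unknown has coefficient $\pm2$ in (5). It has at most two possible values once the others are fixed, so $|\Pi^*(w)|\le2n^{k/2}$.

By (3), $p(w)$ exists, and it equals $1$ in the first case and $0$ in the second. Theorem 1 now applies, and $\alpha(q)$ counts the colour-preserving bijections from odd to even positions:

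$$\alpha(q)=\prod_c\mathbf 1_{\{o_c=e_c\}}\,o_c!.$$

On the other hand,

$$a_{c_1}\cdots a_{c_k}=\operatorname{diag}(Z,\bar Z),\qquad Z=\prod_c\eta_c^{\,o_c}\bar\eta_c^{\,e_c}.$$

A standard complex Gaussian satisfies $\mathbb E[\eta^a\bar\eta^b]=\mathbf 1_{\{a=b\}}\,a!$. Hence $\varphi(a_{c_1}\cdots a_{c_k})=\alpha(q)$, which proves the convergence.

These formulas also show that $\varphi$ vanishes on monomials with $o_c\ne e_c$ for some $c$. The squares $a_c^2=|\eta_c|^2I$ are independent. Finally, $a_ia_ja_l$ is the Hermitian matrix with zero diagonal and upper entry $\eta_i\bar\eta_j\eta_l$, so it equals $a_la_ja_i$. Thus the $a_c$ are half independent. ∎
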